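\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=15cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\e}{\mathsf e}
\newcommand{\Cv}{\mathsf C}
\newcommand{\nb}{\bar\nabla}

\title{The Exact Rate in the Central Limit Theorem for\\ Nodal Lengths of Random Eigenfunctions on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nodal length of a random spherical harmonic of degree $\ell$ in a cap of radius $r\in(0,\pi]$, assuming only that $r\ell\to\infty$. Its Wasserstein distance from the Gaussian law was known to be $O((\log r\ell)^{-1/2})$. We prove that the true order is $(\log r\ell)^{-3/2}$ in the Wasserstein, Kolmogorov and total variation distances, and we compute the leading constants. More precisely, up to an error in total variation which is a negative power of $r\ell$, the nodal length is a Gaussian variable minus an explicit combination of independent chi-squares. An Edgeworth expansion to all orders follows.
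\end{abstract}

\begin{itemize}
\item \textbf{Keywords and Phrases:} Random Eigenfunctions, Nodal Length, Optimal Rates, Edgeworth Expansion, Total Variation.
\item \textbf{AMS Classification:} 60F05, 60G60, 60H07, 58J50.
\end{itemize}

\section{Introduction and Background}

Let $T=T_\ell$ be the centred Gaussian field on $S^2$ with covariance $P_\ell(\cos d(x,y))$, where $P_\ell$ is the Legendre polynomial and $d$ the geodesic distance. For a cap $B=B_r$ of radius $0<r\le\pi$, put
$$\Z_{\ell,r}=\len\{x\in B_r:T_\ell(x)=0\},\qquad
\tilde\Z_{\ell,r}=\frac{\Z_{\ell,r}-E\Z_{\ell,r}}{\sqrt{\Var\Z_{\ell,r}}}.$$
For the whole sphere, Wigman \cite{W} confirmed the logarithmic variance predicted by Berry \cite{Be}. Todino \cite{T} treated caps with $r\to0$ and $r\ell\to\infty$. Their results are, respectively,
\begin{equation}\label{var}
\Var\Z_{\ell,\pi}=\tfrac1{32}\log\ell+O(1),\qquad
\Var\Z_{\ell,r}=\tfrac1{256}r^2\log(r\ell)+O(r^2).
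\end{equation}
The Central Limit Theorem is due to Marinucci, Rossi and Wigman \cite{MRW} in the first case and to \cite{T} in the second. Both papers obtain
\begin{equation}\label{old}
d_W(\tilde\Z_{\ell,r},N)=O\big((\log r\ell)^{-1/2}\big),\qquad N\sim\mathcal N(0,1),
\end{equation}
by replacing the nodal length, in the $L^2$ sense, with a single element of the fourth Wiener chaos. See \cite{NPR} for planar waves, \cite{DNPR} for other surfaces and \cite{MRT} for moderate deviations.

To our knowledge, \eqref{old} is the best available bound, and neither a lower bound nor convergence in total variation has been proved. Total variation estimates exist for smooth functionals of $T_\ell$ \cite{CGR}. Optimal rates and Edgeworth expansions exist in one chaos \cite{NP15,MPS} and in finite sums of chaoses \cite{Ma}. These results do not cover the nodal length. Its chaos expansion is infinite, and Peccati and Stecconi \cite{PS} showed that $\Z_{\ell,\pi}$ does not even belong to the Malliavin space $\mathbb D^{1,2}$ for large $\ell$.

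\section{Main Results}

Throughout, we write
$$k=\sqrt{\ell(\ell+1)/2},\qquad R=kr\asymp r\ell,\qquad
X=\frac{\Z_{\ell,r}-E\Z_{\ell,r}}{r},\qquad \sigma^2=\Var X,$$
and we assume that $R$ exceeds a large absolute constant. All estimates are uniform in $\ell$ and $r\in(0,\pi]$.

Given $x_1,x_2,x_3\in S^2$, let $a_i$ be the sides and $\alpha_i$ the angles of the geodesic triangle with these vertices. Define
\begin{equation}\label{gamma}
\gamma(r)=\frac1{(8\sqrt2\,\pi r)^3}\int_{B_r^3}\prod_{i=1}^3\frac{\cos2\alpha_i}{\sin a_i}\,dx,\qquad
\gamma(0)=\frac1{(8\sqrt2\,\pi)^3}\int_{\mathbb D^3}\prod_{i=1}^3\frac{\cos2\alpha_i}{a_i}\,dx,
\end{equation}
where the second integral is over Euclidean triangles in the unit disc $\mathbb D$.

\begin{thm}\label{main}
The function $\gamma$ is continuous and strictly positive on $[0,\pi]$, and $\sigma^2\asymp\log R$. For the total variation, Kolmogorov and Wasserstein distances,
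$$d_\bullet(\tilde\Z_{\ell,r},N)=\frac{c_\bullet\,\gamma(r)}{6\sqrt{2\pi}\,\sigma^3}+O(\sigma^{-4}),
\qquad c_{TV}=1+4e^{-3/2},\quad c_K=1,\quad c_W=4e^{-1/2}.$$
In particular, all three distances are of exact order $(\log r\ell)^{-3/2}$.
\end{thm}

In the shrinking regime of \cite{T}, formula \eqref{var} turns this into
$$d_\bullet(\tilde\Z_{\ell,r},N)\sim\frac{2048\,c_\bullet\,\gamma(0)}{3\sqrt{2\pi}}\,(\log r\ell)^{-3/2}.$$

Theorem \ref{main} comes from a much finer description of the law. Write $\Sigma^0$ for the traceless part of a symmetric $2$-tensor $\Sigma$ on $T_xS^2$. For $\psi\in L^2(S^2)$, set
\begin{equation}\label{K}
\A\psi(x)=\int_{e\in T_xS^2,\,|e|=1}\psi(x\times e)\,(e\otimes e)^0\,de,\qquad
K_r=\frac{1}{16\sqrt2\,\pi r}\,\A^*1_{B_r}\A .
\end{equation}
The operator $K_r$ is compact, nonnegative and independent of $\ell$. Let $\kappa_1\ge\kappa_2\ge\cdots$ be its eigenvalues. For independent standard Gaussians $N_0,N_1,\dots$, put
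$$Q_J=-\sum_{n\le J}\kappa_n(N_n^2-1).$$

\begin{thm}\label{approx}
There are absolute constants $\theta,c>0$ with the following property. For $J=\lfloor R^\theta\rfloor$ we have $\Var Q_J\le\sigma^2/2$, and the variable $\G=(\sigma^2-\Var Q_J)^{1/2}N_0+Q_J$ satisfies
$$d_{TV}(X,\G)+d_W(X,\G)=O(R^{-c}).$$
\end{thm}

Define coefficients $b_m=b_m(r)$ through the regularized determinant
\begin{equation}\label{det}
{\det}_3(1+2zK_r)^{-1/2}=\exp\sum_{m\ge3}\frac{(-2z)^m}{2m}\tr K_r^m=1+\sum_{m\ge3}b_mz^m .
\end{equation}
We shall see that $b_3=-\gamma(r)/6$. Let $\varphi$ be the standard Gaussian density and $H_m$ the Hermite polynomials.

\begin{thm}\label{edge}
For every $p\ge3$,
$$\sup_{I\subset\R\ \mathrm{Borel}}\bigg|P(\tilde\Z_{\ell,r}\in I)-\int_I\Big(1+\sum_{m=3}^p\frac{b_m}{\sigma^m}H_m(x)\Big)\varphi(x)\,dx\bigg|=O_p(\sigma^{-p-1}).$$
\end{thm}

\subsection{Comparison with the full sphere and with planar waves}
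\begin{itemize}
\item For $r=\pi$ everything is diagonal. By \eqref{Snorm} and \eqref{AS} below, the nonzero eigenvalues of $K_\pi$ are
$$\frac{1}{8\sqrt2}\,\frac{j(j+1)}{(j-1)(j+2)}\,P_j(0)^2,\qquad j=2,4,6,\dots,$$
with multiplicity $2j+1$. The rate in \cite{MRW} is thus replaced by the exact order $(\log\ell)^{-3/2}$.
\item The variables $N_n$, $n\ge1$, can be viewed as coordinates of a white noise on the space of great circles. Gass, Peccati and Stecconi \cite{GPS} showed that white noise on the space of lines drives those functionals of Euclidean waves which are dominated by the second chaos. The nodal length is not one of them. Here such a noise appears quadratically, as the first correction to the Gaussian limit.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:on} reduces the theorems to four propositions. Section \ref{sec:aux} studies $K_r$ and identifies it inside the fourth chaos. Section \ref{sec:proofs} contains the probabilistic arguments. The elementary estimates used along the way are proved in Section \ref{sec:tools}.

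\subsection{Some conventions}
The notations $\ll$, $O(\cdot)$ and $\asymp$ involve absolute constants, and $c,C>0$ may change from line to line. We use the rescaled quantities
$$\nb=\nabla/k,\quad d\mu=k^2dx,\quad d\mu_\partial=k\,d\len,\quad d_*(x,y)=k\sin d(x,y),\quad\rho=(1+d_*)^{-1/2}.$$
Let $\mathcal H_j\subset L^2(S^2)$ be the space of real harmonics of degree $j$. Then $T$ is a standard Gaussian vector in $\Hh=\mathcal H_\ell$, normed by $\|h\|^2=\frac{2\ell+1}{4\pi}\int h^2dx$. Multiple integrals $I_q$, contractions $\otimes_a$, symmetrized products $\tilde\otimes$ and the derivative $D$ are as in \cite{NP}.

For a symmetric tensor $f\in\Hh^{\odot q}$, let $\|f\|$ be its Hilbert norm and $\|f\|_{(a)}$ its norm as an operator $\Hh^{\otimes a}\to\Hh^{\otimes(q-a)}$. Thus $\|f\otimes_af'\|\le\|f\|_{(a)}\|f'\|$. Elements of $\Hh^{\odot2}$ are regarded as symmetric operators on $\Hh$.

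In a measurable orthonormal frame, define $\e_x:\R^3\to\Hh$ by $\e_x^*h=(h(x),\nb h(x))$. The vector $U_x=\e_x^*T$ is standard Gaussian, and $\Cv(x,y)=\e_x^*\e_y$ is the cross-covariance of $U_x$ and $U_y$. For $u\in\Hh^{\odot2}$, we put $M_u(x)=\e_x^*u\,\e_x$.

\section{On the proof of the main results}\label{sec:on}

Let $\delta_\eps$ be the centred Gaussian density of variance $\eps^2$, and
$$X^\eps=R^{-1}\int_B\big(\delta_\eps(T)|\nb T|-\tfrac12\big)\,d\mu .$$
By the co-area formula, $X^\eps\to X$ almost surely as $\eps\to0$. The convergence also holds in $L^2$, since level sets have length at most $2\pi\ell$ by Crofton's formula. This yields the chaos expansion used in \cite{MRW,T}:
$$X=X_2+X_4+W,\qquad W=\sum_{q\ge6}X_q,\qquad X_q=R^{-1}\int_Bg_q(U_x)\,d\mu=I_q(f_q).$$
Here $g_q$ is the Hermite component of degree $q$ of $g(a)=\delta_0(a_0)|a'|$, where $a=(a_0,a')\in\R\times\R^2$. Odd components vanish. The polynomial $g_q$ is the Wick ordering of the homogeneous part $G_q$ of
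$$Eg(U_x+a)=\tfrac12e^{-a_0^2/2}\big(1+\tfrac14|a'|^2-\tfrac1{64}|a'|^4+\cdots\big).$$
Hence
\begin{equation}\label{G}
\begin{gathered}
\langle f_q,h^{\otimes q}\rangle=R^{-1}\int_BG_q(\e_x^*h)\,d\mu,\\
G_2=\tfrac18(|a'|^2-2a_0^2),\qquad G_4=\tfrac1{128}(8a_0^4-8a_0^2|a'|^2-|a'|^4).
\end{gathered}
\end{equation}

The first proposition is deterministic.

\begin{prop}\label{pK}
We have $\kappa_n\asymp n^{-1/2}$, uniformly in $r$. Moreover $8\tr K_r^3=\gamma(r)$, and $\gamma$ is continuous and positive on $[0,\pi]$.
\end{prop}

Discarding $W$ would cost $(\log R)^{-1/2}$ after normalization. We show instead that $W$ acts as an independent Gaussian variable.

\begin{prop}\label{pW}
We have $\Var X_2\ll R^{-1}\log R$ and $\Var W\ll1$. For all $t\in\R$,
$$\big|Ee^{itX}-e^{-t^2\Var W/2}Ee^{itX_4}\big|\ll(1+t^2)R^{-c}.$$
\end{prop}

Next we regard $f_4$ as an operator on $\Hh^{\odot2}$. It turns out to be close to $-K_r/6$, and its leading eigenvectors produce the chi-squares. Splitting a polynomial along such eigenvectors is an idea of De and Servedio \cite{DS}.

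\begin{prop}\label{p4}
We have $\Var X_4\asymp\log R$. For $1\le J\le R^{1/10}$ there is $v_J\ge0$ such that $v_J=\Var X_4-\Var Q_J+O(JR^{-1/4})$ and, for all $t\in\R$,
$$\big|Ee^{itX_4}-e^{-t^2v_J/2}Ee^{itQ_J}\big|\ll(1+t^2)\sqrt{(\log R)/J}.$$
\end{prop}

To reach total variation we need some smoothness of the law of $X$. The general scheme of smoothing and integrating by parts is that of Nourdin and Poly \cite{NPo}. The lack of $\mathbb D^{1,2}$ regularity is overcome by differentiating along one well chosen vector field, and only in $L^1$.

\begin{prop}\label{pTV}
For all $h\in\R$, we have $d_{TV}(X,X+h)\ll|h|^{1/3}+R^{-1/26}$.
\end{prop}

\section{Auxiliary operators}\label{sec:aux}

\subsection{Traceless tensors with prescribed divergence}
For $\phi\in\mathcal H_j$ with $j\ge2$, set $\St\phi=(\nabla^2\phi)^0/(j(j+1)-2)$, and let $\St$ vanish on constants. The identity $\dv\nabla^2\phi=\nabla(\Delta\phi+\phi)$ and an integration by parts give
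\begin{equation}\label{Snorm}
\dv\St\phi=-\tfrac12\nabla\phi,\qquad\|\St\phi\|_{L^2}^2=\frac{j(j+1)}{2(j-1)(j+2)}\|\phi\|_{L^2}^2\quad(j\ge2).
\end{equation}
The spaces $\St\mathcal H_j$ are mutually orthogonal. A traceless symmetric tensor field on $S^2$ with zero divergence is the real part of a holomorphic quadratic differential, so it vanishes. Therefore $\St\phi$ is the \emph{only} traceless symmetric field with divergence $-\frac12\nabla\phi$.

Let $\psi\in\mathcal H_j$. The field $\int\psi(x\times e)\,e\otimes e\,de$ has zero divergence. Indeed, its pairing with $\nabla V$, for a vector field $V$, is a superposition of integrals of $\frac d{ds}\langle V,e\rangle$ along great circles. Its trace is $2\pi P_j(0)\psi$, by the Funk--Hecke formula. It follows that
\begin{equation}\label{AS}
\A\psi=2\pi P_j(0)\,\St\psi\quad(j\text{ even}),\qquad\A\psi=0\quad(j\text{ odd}).
\end{equation}
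Recall that $P_{2n}(0)=(-1)^nA_n$, where $A_n=4^{-n}\binom{2n}n\asymp(n+1)^{-1/2}$.

\begin{proof}[Proof of Proposition \ref{pK}]
The value of $\A^*\Sigma$ at a point is the integral of $\Sigma(e,e)$ along the great circle with that pole, where $e$ is the unit tangent. In polar coordinates around $x$ we get
$$\A\A^*\Sigma(x)=2\int_{S^2}\frac{\tau_{xy}\,\langle\tau_{yx},\Sigma(y)\rangle}{\sin d(x,y)}\,dy,$$
where $\tau_{xy}=(e\otimes e)^0$ and $e$ is the direction from $x$ to $y$. The operator $\tilde K_r=(16\sqrt2\,\pi r)^{-1}1_B\A\A^*1_B$ has the same nonzero eigenvalues as $K_r$.

\emph{Upper bound.} Split $r^{-1/2}1_B\A$ at the degree $\sqrt n/r$. By \eqref{Snorm} and \eqref{AS}, the high part has squared norm $O(n^{-1/2})$. By rotation invariance, the low part has squared Hilbert--Schmidt norm
$$\ll\frac{|B|}r\sum_{2\le j\le\sqrt n/r}(2j+1)P_j(0)^2\ll\sqrt n .$$
So the $n$-th singular value of the sum is $O(n^{-1/4})$, that is, $\kappa_n\ll n^{-1/2}$.

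\emph{Lower bound.} Test $\tilde K_r$ on a field which is parallel along the rays from the centre of $B$. As $r\to0$, the Rayleigh quotient tends to a positive multiple of $\int_{\mathbb D^2}|x-y|^{-1}\cos^2(2\arg(x-y))\,dx\,dy$. Since $r\kappa_1(r)$ is nondecreasing, $\kappa_1(r)\gg1$ on $(0,\pi]$.

The cap $B$ contains $n$ disjoint caps of radius $r'=cr/\sqrt n$. Their top eigenfunctions are orthogonal, and each has Rayleigh quotient $(r'/r)\kappa_1(r')\gg n^{-1/2}$ for $\tilde K_r$. Ky Fan's principle gives $\kappa_1+\dots+\kappa_n\gg\sqrt n$. Thus, for every integer $L\ge1$,
$$c\sqrt{Ln}\le\kappa_1+\dots+\kappa_{Ln}\le C\sqrt n+Ln\kappa_n .$$
A large fixed $L$ yields $\kappa_n\gg n^{-1/2}$.

\emph{The trace.} Cut the kernel of $\tilde K_r$ into the pieces where $2^{-i-1}r<\sin d\le2^{-i}r$, for $i\ge-1$. The $i$-th piece has operator norm $O(2^{-i})$, by Schur's test, and Hilbert--Schmidt norm $O(1)$. Its Schatten $3$-norm is therefore $O(2^{-i/3})$. The same bounds hold for the scalar kernel $1/(r\sin d)$ on $B\times B$.

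Hence $\tr\tilde K_r^3$ is the cyclic integral of the kernel, this integral converges absolutely, and the series in $i$ converges uniformly in $r$. As $2\langle\tau_{xy},\tau_{xz}\rangle$ is the cosine of twice the angle at $x$, we obtain $8\tr K_r^3=\gamma(r)$. Now substitute $x_i=\exp(ry_i)$ with $y_i\in\mathbb D$. Each finite truncation is continuous on $[0,\pi]$ by dominated convergence, hence so is $\gamma$. Finally $\gamma\ge8\kappa_1^3\gg1$.
\end{proof}

\subsection{The fourth chaos as an operator}
For $u\in\Hh^{\odot2}$, let $\phi=\phi_u$ be the upper left entry of $M_u$, so that $\phi_{h\otimes h}=h^2$. Composing the map $u\mapsto\phi_u$ with its adjoint gives the operator on $L^2(S^2)$ with kernel $P_\ell(\cos d)^2$. By Adams' formula \cite{Ad}, its eigenvalue on $\mathcal H_j$ is
$$w_j=2\pi\int_{-1}^1P_\ell^2P_j=\frac{4\pi}{2\ell+j+1}\,\frac{A_{\ell-j/2}}{A_{\ell+j/2}}\,A_{j/2}^2\qquad(j\text{ even},\ j\le2\ell),$$
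and $w_j=0$ otherwise. The sum of these $\mathcal H_j$ has dimension $(\ell+1)(2\ell+1)=\dim\Hh^{\odot2}$. So there is an isometry $u\mapsto\psi=\sum\psi_j$ from $\Hh^{\odot2}$ onto this sum such that
$$\sqrt k\,\phi_u=\sum_j(-1)^{j/2}m_j\psi_j,\qquad m_j=\sqrt{kw_j}.$$
Through this isometry we view $f_4$ as an operator on $L^2(S^2)$, equal to zero on the orthogonal complement.

\begin{lem}\label{compare}
The operator norm of $6f_4+K_r$ is $O(R^{-1/4})$.
\end{lem}

\begin{proof}
Write $M_u=\left(\begin{smallmatrix}\phi&b^T\\ b&\Sigma\end{smallmatrix}\right)$. We claim that
$$b=\frac{\nabla\phi}{2k},\qquad\tr\Sigma=2\phi+\frac{\Delta\phi}{2k^2},\qquad\Sigma^0=2\St\phi .$$
By linearity it is enough to take $u=h\otimes h$, where $\Delta h=-2k^2h$. The first two identities are then immediate. The third follows from $\dv(\nabla h\otimes\nabla h)^0=(\Delta h)\nabla h=-k^2\nabla\phi$ and the uniqueness of $\St\phi$.

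Under polarization, the quartics $a_0^4$, $a_0^2|a'|^2$ and $|a'|^4$ become, respectively,
$$\phi^2,\qquad\tfrac13(\phi\tr\Sigma+2|b|^2),\qquad\tfrac23\big((\tr\Sigma)^2+|\Sigma^0|^2\big).$$
Substituting into \eqref{G}, the multiples of $\phi^2$ cancel, and we find
\begin{equation}\label{form}
\langle6f_4u,u\rangle=-\frac k{8r}\int_B\Big(|\St\phi|^2+\frac{|\nabla\phi|^2}{2k^2}+\frac{\phi\,\Delta\phi}{k^2}+\frac{(\Delta\phi)^2}{16k^4}\Big)dx .
\end{equation}
On the other hand, put $m_j^\infty=(\sqrt2\,\pi)^{1/2}A_{j/2}$ for even $j$. By \eqref{AS},
\begin{equation}\label{formK}
\langle K_r\psi,\psi\rangle=\frac1{8r}\int_B\Big|\sum_{j\ \mathrm{even}}(-1)^{j/2}m_j^\infty\St\psi_j\Big|^2dx .
\end{equation}

Let $n_j=|m_j-m_j^\infty|+(j+1)m_j/\ell$ for even $j$. When $j\le\ell$ we have $m_j=m_j^\infty(1+O((j+1)/\ell))$. Using $A_n\asymp(n+1)^{-1/2}$ in the remaining range, we get
$$n_j^2\ll\ell^{-1}+\ell^{-1/2}(1+|2\ell-j|)^{-1/2}.$$
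Consequently
$$\sum_{|2\ell-j|\le1/r}n_j^2\ll R^{-1/2},\qquad r^{-1}\sup_{|2\ell-j|>1/r}n_j^2\ll R^{-1/2}.$$
Let $\mathcal D_j$ stand for the identity, for $\nabla/(j+1)$, or for $\St$, and suppose that $|n_j'|\ll n_j$ and $\|\psi\|_{L^2}=1$. In the first range of $j$ we use \eqref{sogge} and Cauchy--Schwarz. In the second we use orthogonality on the whole sphere. The result is
$$r^{-1/2}\Big\|\sum_jn_j'\mathcal D_j\psi_j\Big\|_{L^2(B,dx)}\ll R^{-1/4}.$$
This bound applies to $\sqrt k\,\nabla\phi/k$, to $\sqrt k\,\Delta\phi/k^2$, and to the difference between $\sqrt k\,\St\phi$ and the sum in \eqref{formK}. Also $\frac kr\int_B(\phi^2+|\St\phi|^2)dx\ll1$ by \eqref{trace}. So the sum of \eqref{form} and \eqref{formK} is $O(R^{-1/4})$.
\end{proof}

\begin{lem}\label{eigen}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $f_4$ on $\Hh^{\odot2}$, with orthonormal eigenvectors $u_n$. All positive eigenvalues are $O(R^{-1/4})$. For $n\le R^{1/4}$,
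$$6\lambda_n=-\kappa_n+O(R^{-1/4}),\qquad-\lambda_n\asymp n^{-1/2},\qquad\|u_n\|_{(1)}\ll nR^{-1/2}\sqrt{\log R}.$$
\end{lem}

\begin{proof}
The statements on eigenvalues follow from Lemma \ref{compare}, Proposition \ref{pK} and the min-max principle. For $u=u_n$ and any $w\in\Hh^{\odot2}$, formula \eqref{G} gives
$$|\lambda_n\langle u,w\rangle|\ll R^{-1}\int_B|M_u||M_w|\,d\mu .$$
First let $w$ be the symmetrized product of two columns of $\e_y$, so that $|M_w(x)|\ll\rho(x,y)^2$. By \eqref{trace} and \eqref{int}, we get $|\lambda_n|\sup|M_u|\ll R^{-1/2}\sqrt{\log R}$. Next let $w=h\otimes h$ with $\|h\|=1$. Then \eqref{trace} gives $|\lambda_n\langle uh,h\rangle|\ll\sup|M_u|$. The two bounds together prove the last claim.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of the theorems, assuming Propositions \ref{pW}--\ref{pTV}}

\begin{proof}[Proof of Theorem \ref{approx}]
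Propositions \ref{pW} and \ref{p4} give $\sigma^2\asymp\log R$, and Proposition \ref{pK} gives $\Var Q_J\ll1+\log J$. So $\Var Q_J\le\sigma^2/2$ if $\theta\le1/10$ is small enough. The same propositions then yield, for some $c_1>0$,
$$|Ee^{itX}-Ee^{it\G}|\ll(1+t^2)R^{-c_1}.$$
Let $N$ be independent of $X$ and $\G$, and let $0<h<1$. By Fourier inversion, the densities of $X+hN$ and $\G+hN$ differ by $O(R^{-c_1}h^{-3})$ everywhere. We use this on $[-L,L]$ and Chebyshev's inequality outside.

Thanks to its Gaussian component, $d_{TV}(\G,\G+hN)\ll h$. Proposition \ref{pTV} bounds $d_{TV}(X,X+hN)$. Altogether,
$$d_{TV}(X,\G)\ll h^{1/3}+R^{-1/26}+LR^{-c_1}h^{-3}+L^{-2}\log R .$$
Take $h=R^{-c_1/6}$ and $L=R^{c_1/4}$. Finally, $d_W$ is the $L^1$ distance between distribution functions, so $d_W(X,\G)\ll L\,d_{TV}(X,\G)+\sigma^2/L$ for every $L>0$. Optimizing in $L$ completes the proof.
\end{proof}

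\begin{proof}[Proof of Theorems \ref{edge} and \ref{main}]
By Theorem \ref{approx}, we may replace $\tilde\Z_{\ell,r}=X/\sigma$ by $\G/\sigma$. For $|t|\le c\sigma$, the characteristic function of the latter is $e^{-t^2/2}\mathcal D_J(it/\sigma)$, where $\mathcal D_J$ is \eqref{det} with $\tr K_r^m$ replaced by $\sum_{n\le J}\kappa_n^m$. By Proposition \ref{pK}, $\mathcal D_J$ is holomorphic and uniformly bounded in a fixed disc, and its Taylor coefficients are $b_m+O_m(J^{-1/2})$.

For $|t|>c\sigma$, the characteristic function and its first two derivatives are $O(t^2e^{-t^2/4})$, because the Gaussian component has variance at least $1/2$.

Let $\Delta_p$ be the difference between the density of $\G/\sigma$ and the integrand in Theorem \ref{edge}. The Fourier transform of $H_m\varphi$ is $(it)^me^{-t^2/2}$. So the Fourier transform of $\Delta_p$ and its first two derivatives are $O_p(\sigma^{-p-1})$ in $L^2$. Plancherel's identity and Cauchy--Schwarz give
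$$\int(1+|x|)\,|\Delta_p(x)|\,dx=O_p(\sigma^{-p-1}).$$
This proves Theorem \ref{edge}. For Theorem \ref{main}, take $p=3$ and note that $b_3=-\frac43\tr K_r^3=-\gamma(r)/6$. Since $(H_2\varphi)'=-H_3\varphi$, the three constants come from
$$\tfrac12\int|H_3|\varphi=\frac{c_{TV}}{\sqrt{2\pi}},\qquad\sup|H_2\varphi|=\frac{c_K}{\sqrt{2\pi}},\qquad\int|H_2|\varphi=\frac{c_W}{\sqrt{2\pi}}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{pW} (The other chaotic components)}

By \eqref{G} and Green's formula, $X_2=(8R)^{-1}\int_{\partial B}T\,(\mathbf n\cdot\nb T)\,d\mu_\partial$, where $\mathbf n$ is the outer normal. Hence, by \eqref{int},
$$\Var X_2\ll R^{-2}\iint\rho^2\,d\mu_\partial\,d\mu_\partial\ll R^{-1}\log R .$$

For $0\le s<1$, let $\mathsf P_s$ be the Mehler operator, which multiplies the Hermite component of degree $q$ by $s^q$. Explicitly,
\begin{equation}\label{mehler}
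\mathsf P_sg(a)=\delta_{\sqrt{1-s^2}}(sa_0)\,E\big|sa'+\sqrt{1-s^2}\,N'\big|,\qquad N'\sim\mathcal N(0,I_2).
\end{equation}
In particular $\mathsf P_{1/\sqrt2}\,g$ is square integrable, so $\|g_q\|_2^2\ll2^q$.

\begin{lem}\label{tail}
For $0\le s<1$, we have $\sum_{q\ge6}(1-s^q)\Var X_q\ll(1-s)^{1/4}$.
\end{lem}

\begin{proof}
Put $c_q(x,y)=E[g_q(U_x)g_q(U_y)]$, so that $|c_q|\ll2^q\|\Cv(x,y)\|_{\rm op}^q$. By monotone convergence, it suffices to bound
$$R^{-2}\iint_{B^2}\sum_{q\ge6}(\tilde s^{\,q}-s^q)\,c_q\,d\mu\,d\mu$$
uniformly in $\tilde s\in(s,1)$. Fix $d_0$ so large that $\|\Cv\|_{\rm op}\le1/4$ when $d_*>d_0$. For such pairs the integrand is $O((1-s)\rho^6)$, and they contribute $O(1-s)$ by \eqref{int}.

For $d_*\le d_0$, the integrand is $\Lambda_{\tilde s}-\Lambda_s+O(1-s)$, where
$$\Lambda_s=\sum_{q\ge0}s^qc_q=\frac{E\big[\,|U'||V'|\ \big|\ U_0=V_0=0\big]}{2\pi\sqrt{1-s^2P_\ell(\cos d)^2}}$$
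and $U,V$ are standard Gaussian vectors with cross-covariance $s\Cv(x,y)$. Conditioning reduces variances, so the numerator is at most $2$. The denominator is $\gg d_*$ by \eqref{cov}.

The regression formula shows that the conditional covariance matrix of $(U',V')$ is Lipschitz in $s$, with constant $O(d_*^{-4})$. The square root of nonnegative matrices is $\frac12$-H\"older. So the numerator changes by $O((1-s)^{1/2}d_*^{-2})$ between $s$ and $\tilde s$. The reciprocal of the denominator changes by $O((1-s)d_*^{-3})$. Thus
$$|\Lambda_{\tilde s}-\Lambda_s|\ll\min\big(d_*^{-1},\,(1-s)^{1/2}d_*^{-3}\big),$$
and the integral of this bound in $d\mu(y)$ is $O((1-s)^{1/4})$.
\end{proof}

Taking $s=0$ gives $\Var W\ll1$. Now set
$$W_s=\sum_{q\ge6}s^qX_q,\qquad W_s'=\sum_{q\ge6}q^{-1}s^qX_q .$$
By Lemma \ref{tail}, $\|W-W_s\|_2\ll(1-s)^{1/8}$. Both variables have the form $R^{-1}\int_BF(U_x)\,d\mu$, with $F$ of Hermite rank at least $6$. For $W_s$, the function $F$ is $\mathsf P_sg$ minus a polynomial of degree $4$. For $W_s'$, it is the image of this function under $\int_0^1\mathsf P_\tau\,d\tau/\tau$. By \eqref{mehler}, the derivatives of $F$ of any fixed positive order have Gaussian $L^4$ norm $O((1-s)^{-C})$.

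Define $\Gamma_1=\langle DW_s',DW_s\rangle$ and $\Gamma_2=\langle DW_s',DX_4\rangle$. Their means are $\Var W_s$ and $0$. We claim that
\begin{equation}\label{Gam}
\Var\Gamma_1+\Var\Gamma_2\ll(1-s)^{-C}R^{-1/2}\log^2R .
\end{equation}
As in \cite{NPRe}, the Poincar\'e inequality reduces this to bounding $E\|D^2\Xi\otimes_1D\tilde\Xi\|^2$. Here $\Xi,\tilde\Xi$ are two of the three variables $X_4,W_s,W_s'$, with integrands $F,\tilde F$ of ranks at least $q,\tilde q\in\{4,6\}$, where $q+\tilde q\ge10$.

Write $\rho_{ij}=\rho(x_i,x_j)$. The expectation is bounded by a finite sum of terms of the form
$$CR^{-4}\int_{B^4}\rho_{12}\rho_{23}\rho_{34}\,\big|E[\partial\tilde F(U_{x_1})\,\partial^2F(U_{x_2})\,\partial^2F(U_{x_3})\,\partial\tilde F(U_{x_4})]\big|\,d\mu^4 .$$
Apply Lemma \ref{graph} with ranks $(\tilde q-1,q-2,q-2,\tilde q-1)$. Together with the path $1$--$2$--$3$--$4$, each resulting multigraph is connected and has degrees at least $(\tilde q,q,q,\tilde q)$. Lemma \ref{count} then proves \eqref{Gam}.

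Finally, let $\chi(\tau)=Ee^{itX_4+i\tau W_s}$. Gaussian integration by parts gives
$$\chi'(\tau)=-E\big[(\tau\Gamma_1+t\Gamma_2)e^{itX_4+i\tau W_s}\big].$$
Comparing with the equation $\chi'=-\tau(\Var W_s)\chi$ and using \eqref{Gam}, we obtain
$$|\chi(t)-e^{-t^2\Var W_s/2}\chi(0)|\ll t^2(1-s)^{-C}R^{-1/4}\log R .$$
Choose $1-s$ to be a small negative power of $R$. The bounds on $X_2$ and on $W-W_s$ complete the proof. \qed

\subsection{Proof of Proposition \ref{p4} (The fourth chaotic component)}

The upper bound on $\Var X_4$ is in \eqref{tens}. Lemma \ref{eigen} gives the lower bound $\Var X_4=24\sum\lambda_n^2\gg\log R$. Below, all sums run over $n\le J$. Put
$$f'=f_4-3\sum\lambda_n\,u_n\tilde\otimes u_n,\qquad\xi_0=I_4(f'),\qquad\xi_n=I_2(u_n)/\sqrt2,\qquad v_J=\Var\xi_0 .$$
Let $\beta=\max_{n\le J}\|u_n\|_{(1)}$. Since $J\le R^{1/10}$, Lemma \ref{eigen} gives $J\beta\ll R^{-1/4}$.

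The product formula reads $I_2(u_n)^2=I_4(u_n\tilde\otimes u_n)+4I_2(u_n^2)+2$, and $\|u_n^2\|\le\beta$. Together with Lemma \ref{eigen}, this implies
\begin{equation}\label{dec}
\Big\|X_4-\xi_0+\sum\kappa_n(\xi_n^2-1)\Big\|_2\ll JR^{-1/4}.
\end{equation}

As an operator on $\Hh^{\odot2}$, the tensor $3u\tilde\otimes u$ acts by $w\mapsto\langle u,w\rangle u+2uwu$. So $f'$ equals $f_4$ with its first $J$ eigenvalues removed, plus an operator of norm $O(J\beta^2)$. Also $\|u\tilde\otimes u\|_{(1)}\le\|u\|_{(1)}\|u\|$. With \eqref{tens} we obtain
\begin{equation}\label{fprime}
\|f'\|_{(2)}\ll J^{-1/2},\qquad\|f'\|_{(1)}=\|f'\|_{(3)}\ll R^{-1/4},\qquad\|f'\otimes_2u_n\|\ll R^{-1/4}.
\end{equation}
The same formula gives $9\langle u_n\tilde\otimes u_n,u_m\tilde\otimes u_m\rangle=3\delta_{nm}+O(\beta^2)$. Hence
$$v_J=24\|f'\|^2=24\|f_4\|^2-72\sum\lambda_n^2+O(J^2\beta^2)=\Var X_4-\Var Q_J+O(JR^{-1/4}).$$

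Let $\Gamma_{ij}=\langle D\xi_i,D\xi_j\rangle/q_i$, where $q_i$ is the order of the chaos containing $\xi_i$. By the product formula and \eqref{fprime},
$$\|\Gamma_{00}-v_J\|_2\ll\max_{a=1,2,3}\|f'\|_{(a)}\|f'\|\ll\sqrt{(\log R)/J}.$$
Likewise, $\|\Gamma_{ij}-\delta_{ij}\|_2\ll R^{-1/4}$ for $(i,j)\ne(0,0)$.

Set $\Phi(y)=\exp\big(it(y_0-\sum\kappa_n(y_n^2-1))\big)$, and let $\zeta=(\sqrt{v_J}N_0,N_1,\dots,N_J)$ be independent of $\xi=(\xi_0,\dots,\xi_J)$. Gaussian integration by parts, as in \cite[Chapter 6]{NP}, gives
$$\frac d{d\tau}E\Phi(\sqrt\tau\,\xi+\sqrt{1-\tau}\,\zeta)=\frac12\sum_{i,j}E\big[\partial_{ij}\Phi(\sqrt\tau\,\xi+\sqrt{1-\tau}\,\zeta)\,(\Gamma_{ij}-E\zeta_i\zeta_j)\big].$$
Each second derivative on the right has $L^2$ norm $O(1+t^2)$, because $\xi_1,\dots,\xi_J$ have bounded fourth moments. Therefore
$$|E\Phi(\xi)-E\Phi(\zeta)|\ll(1+t^2)\big(\sqrt{(\log R)/J}+J^2R^{-1/4}\big).$$
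Since $J^2R^{-1/4}\le J^{-1/2}$, the proposition follows from \eqref{dec}. \qed

\subsection{Proof of Proposition \ref{pTV} (Smoothness of the law)}

Let $u=u_1$, $\xi=I_2(u)$ and $\beta=R^{-1/2}\sqrt{\log R}$. We differentiate in the direction $v=uT\in\Hh$. This is a Gaussian field, jointly with $T$, and $\Var v(x)\le\|u\|_{(1)}^2\ll\beta^2$ by Lemma \ref{eigen}.

\begin{lem}\label{dir}
We have $\displaystyle\limsup_{\eps\to0}E\big|\langle DX^\eps,v\rangle-12\lambda_1\xi\big|\ll R^{-1/13}$.
\end{lem}

\begin{proof}
\emph{Low chaoses.} Let $X^\eps_{\le7}$ be the projection of $X^\eps$ on the chaoses of order at most $7$. As $\eps\to0$, it tends to $X_2+X_4+X_6$ in a finite-dimensional space of polynomials. By the product formula,
$$\langle DX_q,v\rangle=qI_q(f_q\tilde\otimes_1u)+q(q-1)I_{q-2}(f_q\otimes_2u).$$
Here $f_4\otimes_2u=\lambda_1u$. By $\|f_q\otimes_1u\|\ll\beta\|f_q\|$, the bound on $\Var X_2$ and \eqref{tens}, all the other terms with $q\le6$ are $O(R^{-1/2}\log R)$ in $L^2$. It remains to bound $\langle D(X^\eps-X^\eps_{\le7}),v\rangle$ in $L^1$, uniformly in $\eps\le1$.

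\emph{First variation.} Let $\nu=\nb T/|\nb T|$. By isotropy, the vector $Y_x=(T,\nb T,c_\ell(\nb^2T)^0)(x)$ is standard Gaussian in $\R^5$ for a suitable $c_\ell\asymp1$. It determines $\nb^2T(x)$, because $T$ is an eigenfunction. For $h\in\Hh$,
\begin{equation}\label{fv}
R\,\langle DX^\eps,h\rangle=\int_B\nu\cdot\nb\big(\delta_\eps(T)h\big)\,d\mu=\int_BF(Y_x)h\,d\mu+\int_{\partial B}F_\partial(Y_x)h\,d\mu_\partial ,
\end{equation}
where $F=-\delta_\eps(T)\,\nb\cdot\nu$ and $F_\partial=\delta_\eps(T)\,\nu\cdot\mathbf n$; compare \cite{AP,PS}. We have $|F|\ll\delta_\eps(T)|Y_x|/|\nb T|$, which has finite mean. This justifies the integration by parts almost surely: approximate $\nu$ by $\nb T/(|\nb T|^2+\tau)^{1/2}$ and let $\tau\to0$.

Put $\eta=R^{-2/3}$ and split $F=F^\flat+F^\sharp$, where $F^\sharp=F\,1_{\{|\nb T|\le\eta\}}$. In the norm $[F]=\int_{\R^5}|F(a)|e^{-|a|^2/5}da$ we have
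$$[F^\flat]+[F_\partial]\ll1,\qquad[F^\sharp]\ll\eta .$$
Let $\Pi$ be the Hermite projection on polynomials of degree at most $6$ on $\R^5$. The coefficients of $\Pi F$ are $O([F])$.

Conditioning on $Y_x$ does not raise the degree of a polynomial in $T$. Hence \eqref{fv} remains true if we replace $X^\eps,F,F_\partial$ by $X^\eps_{\le7},\Pi F,\Pi F_\partial$. Subtract the two identities. They are linear in $h$, so we may substitute $h=v$.

Since $E[\,|v(x)|\mid Y_x]\ll\beta(1+|Y_x|)$, the terms coming from $F^\sharp$ and $F_\partial$ contribute $O(R\eta\beta+\beta)=O(R^{-1/6}\sqrt{\log R})$ in $L^1$. We are left with
$$\Theta=R^{-1}\int_BF_1(Y_x)v(x)\,d\mu,\qquad F_1=F^\flat-\Pi F^\flat .$$
To estimate $E\Theta^2$ we bound $\Psi(x,y)=E[F_1(Y_x)F_1(Y_y)v(x)v(y)]$.

\emph{Distant pairs.} Fix $d_0$ so large that the cross-covariance $\Cv'$ of $Y_x$ and $Y_y$ has norm at most $1/2$ when $d_*>d_0$. For such pairs, $E[v(x)v(y)\mid Y_x=a,Y_y=b]$ is a quadratic polynomial with coefficients $O(\beta^2)$.

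Let $p_\tau(a,b)$ be the Gaussian density with standard marginals and cross-covariance $\tau\Cv'$. It satisfies $\partial_\tau p_\tau=\sum\Cv'_{ij}\partial_{a_i}\partial_{b_j}p_\tau$. Expand $p_1$ by Taylor's formula at $\tau=0$, up to order $4$. Each term is $p_0$ times a polynomial of degree at most $4$ in $a$. These terms contribute nothing to $\Psi$, because $F_1$ is orthogonal to polynomials of degree at most $6$. The remainder is $O(\rho^5e^{-(|a|^2+|b|^2)/4})$. Therefore $|\Psi|\ll\beta^2\rho^5$.

\emph{Close pairs.} Let $0<d_*\le d_0$. The terms of $\Psi$ containing a factor $\Pi F^\flat$ are $O(\beta^2)$, as we see by conditioning on $Y$ at the other point.

In the remaining term, the weight $\delta_\eps(T(x))\delta_\eps(T(y))$ amounts to conditioning on $T(x)+\eps N_1=T(y)+\eps N_2=0$, with $N_1,N_2$ independent of $T$, and multiplying by the corresponding density. That density is $O(1/d_*)$ by \eqref{cov}. Under this conditioning all variables remain centred Gaussian, and their variances do not increase.

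Let $\zeta_x,\zeta_y$ be the components of $\nb T(x),\nb T(y)$ normal to the great circle through $x$ and $y$. Reflection in this circle shows that they are independent of $(T(x),T(y))$. So each of them remains standard Gaussian. On the support of $F^\flat$ we have $|\nb T(x)|^{-1}\le\min(\eta^{-1},|\zeta_x|^{-1})$, and this has $L^{8/3}$ norm $O(\eta^{-5/8})$. H\"older's inequality with exponents $(8/3,8/3,4)$ gives $|\Psi|\ll\beta^2\eta^{-5/4}/d_*$.

Integrating the two bounds, we find $E\Theta^2\ll\beta^2\eta^{-5/4}=R^{-1/6}\log R$. The lemma follows.
\end{proof}

We may assume that $|h|\le1$. Let $\psi$ be continuous with $|\psi|\le1$, and put $\phi(x)=\int_x^{x+h}\psi$. Then $|\phi|\le|h|$ and $\phi'=\psi(\cdot+h)-\psi$. For $0<a\le2$, let $\omega(x)=x/(x^2+a^2)$, so that $|\omega|\le1/(2a)$ and $|\omega'|\le a^{-2}$.

The Gaussian divergence of $v$ is $\xi$, and $\langle D\xi,v\rangle=2\|v\|^2$ has mean $2$. Integration by parts therefore gives
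$$E\big[\phi'(X^\eps)\langle DX^\eps,v\rangle\omega(\xi)\big]=E\big[\phi(X^\eps)\big(\xi\omega(\xi)-2\|v\|^2\omega'(\xi)\big)\big]=O(|h|a^{-2}).$$
By the Fourth Moment Theorem \cite[Theorem 5.2.6]{NP}, $d_{TV}(\xi,\sqrt2N)\ll\|u^2\|\ll\beta$. Hence
$$E|1-\xi\omega(\xi)|=E\frac{a^2}{\xi^2+a^2}\ll a+\beta .$$
Now use Lemma \ref{dir} and $|\lambda_1|\asymp1$, and let $\eps\to0$. We obtain
$$|E\psi(X+h)-E\psi(X)|\ll|h|a^{-2}+a+R^{-1/13}a^{-1}.$$
The choice $a=|h|^{1/3}+R^{-1/26}$ proves Proposition \ref{pTV}. \qed

\section{Technical tools}\label{sec:tools}

Hilb's asymptotics \cite[Theorem 8.21.6]{Sz}, together with the Taylor expansion of $P_\ell$ at $\pm1$, give the standard bounds (see also \cite[Appendix B]{W})
\begin{equation}\label{cov}
|P_\ell(\cos d)|\ll\rho,\qquad1-P_\ell(\cos d)^2\gg\min(1,d_*^2).
\end{equation}
The covariance is an eigenfunction in each variable. By interior elliptic estimates on balls of radius $1/k$, the bound $O(\rho)$ extends to any fixed number of $\nb$-derivatives in $x$ and $y$. In particular it holds for $\Cv$ and $\Cv'$.

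For fixed $x$, the set $\{y:d_*(x,y)\le a\}$ has $\mu$-measure $O(\min(a,R)^2)$ in $B$, and $\mu_\partial$-measure $O(\min(a,R))$ in $\partial B$. Therefore, uniformly in $x$,
\begin{equation}\label{int}
\int_B\rho^p\,d\mu(y)\ll\begin{cases}R^{2-p/2}&p=1,2,3,\\ \log R&p=4,\\ 1&p\ge5,\end{cases}
\qquad\int_{\partial B}\rho^2\,d\mu_\partial(y)\ll\log R .
\end{equation}
By Schur's test, the first bound also controls the norm on $L^2(B,\mu)$ of any operator whose kernel is $O(\rho^p)$.

\begin{lem}
For $\psi\in\mathcal H_j$ with $j\ne1$, and $0<r\le\pi$,
\begin{equation}\label{sogge}
\int_B\big(\psi^2+(j+1)^{-2}|\nabla\psi|^2+|\St\psi|^2\big)\,dx\ll r\int_{S^2}\psi^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
For $r\ge1/j$, the bound $\int_B\psi^2\ll r\int_{S^2}\psi^2$ is \cite[(4.1)]{So}. For smaller $r$, and for $j=0$, it follows from $\sup\psi^2\le\frac{2j+1}{4\pi}\int\psi^2$. The infinitesimal rotations $L_1,L_2,L_3$ preserve $\mathcal H_j$ and have norm $j$ on it. Pointwise, $|\nabla\psi|^2=\sum(L_a\psi)^2$ and $|\nabla^2\psi|\ll\sum|L_aL_b\psi|+\sum|L_a\psi|$. So the first bound implies the other two.
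\end{proof}

\begin{lem}
For unit vectors $h\in\Hh$ and $u\in\Hh^{\odot2}$,
\begin{gather}
\int_B|\e_x^*h|^2d\mu\ll R,\qquad\int_B|M_u|^2d\mu\ll R,\label{trace}\\
\|f_4\|^2\ll\log R,\qquad\|f_4\|_{(1)}\ll R^{-1/4},\qquad\|f_6\otimes_2u\|^2\ll R^{-1}\log R .\label{tens}
\end{gather}
\end{lem}

\begin{proof}
The first bound is \eqref{sogge} with $j=\ell$. The map $u\mapsto M_u$, composed with its adjoint, has kernel $O(\rho^2)$. This gives the second bound. By \eqref{G}, the quantities $\|f_4\|^2$, $\|f_4\otimes_1h\|^2$ and $\|f_6\otimes_2u\|^2$ are bounded by $CR^{-2}$ times the integral over $B^2$ of
$$\rho^4,\qquad\rho^3\,|\e_x^*h|\,|\e_y^*h|,\qquad\rho^4\,|M_u(x)|\,|M_u(y)|,$$
respectively. Now apply \eqref{int}, Schur's test and \eqref{trace}.
\end{proof}

The next lemma replaces the diagram formula for non-polynomial functions. Repeated integration by parts is used in a similar way in \cite{NZ}.

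\begin{lem}\label{graph}
Let $F_1,\dots,F_4$ be smooth functions on $\R^3$ whose derivatives grow at most polynomially. Suppose that $F_i$ has Hermite rank at least $q_i$, where $q_i\le6$. Then, for an absolute constant $m$,
$$\Big|E\prod_iF_i(U_{x_i})\Big|\ll\prod_i\|F_i\|_{W^{m,4}}\sum_{\mathsf g}\prod_{ij\in\mathsf g}\rho(x_i,x_j).$$
The norms are Gaussian Sobolev norms. The sum runs over the loopless multigraphs $\mathsf g$ on $\{1,2,3,4\}$ with at most $24$ edges in which each vertex $i$ has degree at least $q_i$.
\end{lem}

\begin{proof}
If all $q_i$ are zero, use H\"older's inequality. If $q_i\ge1$, then $F_i(a)=\sum_\alpha(a_\alpha-\partial_\alpha)F_{i\alpha}(a)$, where $F_{i\alpha}=\int_0^1\mathsf P_s\partial_\alpha F_i\,ds$. This function has rank at least $q_i-1$, and $\|F_{i\alpha}\|_{W^{n,4}}\le\|F_i\|_{W^{n+1,4}}$. Integration by parts turns the expectation into
$$\sum_{j\ne i}\sum_{\alpha,\alpha'}\Cv_{\alpha\alpha'}(x_i,x_j)\,E\Big[F_{i\alpha}(U_{x_i})\,\partial_{\alpha'}F_j(U_{x_j})\prod_{n\ne i,j}F_n(U_{x_n})\Big].$$
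Each term has gained an edge $ij$, and the ranks at $i$ and $j$ have dropped by at most one. We conclude by induction on $\sum q_i$.
\end{proof}

\begin{lem}\label{count}
Let $\mathsf g$ be a connected loopless multigraph on $\{1,2,3,4\}$ with at least $9$ edges and all degrees at least $4$. Then
$$\int_{B^4}\prod_{ij\in\mathsf g}\rho(x_i,x_j)\,d\mu^4\ll R^{7/2}\log^2R .$$
\end{lem}

\begin{proof}
We use the classical spanning tree argument of power counting. Fix the four points and start from the partition into singletons. Three times in succession, choose the pair of points in distinct blocks for which $\rho$ is largest, and merge their blocks. The three chosen pairs form a tree, with weights $1\ge\rho_1\ge\rho_2\ge\rho_3$.

Let $n_i$ be the number of edges of $\mathsf g$ that join distinct blocks just before the $i$-th step. Each of these edges has weight at most $\rho_i$. By assumption $n_1\ge9$, and by connectedness $n_3\ge1$.

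The number $n_2$ counts the edges that meet the two remaining singletons. If at most three edges join these two vertices, then $n_2\ge8-3=5$. Otherwise at least four edges join them, and connectedness supplies a fifth. Hence
$$\prod_{ij\in\mathsf g}\rho(x_i,x_j)\le\rho_1^{n_1}\Big(\frac{\rho_2}{\rho_1}\Big)^{n_2}\Big(\frac{\rho_3}{\rho_2}\Big)^{n_3}\le\rho_1^4\rho_2^4\rho_3 .$$
Sum over the finitely many ordered trees and integrate out the leaves one at a time using \eqref{int}. The result is $O(R^2\cdot\log^2R\cdot R^{3/2})$.
\end{proof}

\end{document}
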